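\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\medskip}

\title[Traces for isentropic Euler without blow-up]{Elementary proofs of the trace and regularity theorems for the isentropic Euler equations with $\gamma=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

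\begin{document}

\begin{abstract}
We give a short proof of Golding's theorem that every bounded entropy solution of the isentropic Euler equations with $\gamma=3$ has strong traces along Lipschitz curves. Vacuum and large data are allowed. The proof integrates one entropy balance against a primitive of another over a thin layer next to the curve. It needs no blow-up, averaging lemma, compensated compactness, or Lagrangian representation. A second test function of the same kind replaces the De Giorgi iteration in Golding's one-sided estimate for the Riemann invariants, and improves its exponent from $1/21$ to $1/3$. His theorems on improved traces and semicontinuity then follow as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the system of isentropic gas dynamics with $\gamma=3$,
\begin{equation}\label{eqn:Euler}
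\begin{cases}
\rho_t+m_x=0,\\
m_t+\left(\frac{m^2}{\rho}+\frac{\rho^3}{12}\right)_x=0,
\end{cases}
\qquad (t,x)\in\R^+\times\R .
\end{equation}
By a \emph{bounded entropy solution} we mean a weak solution $u=(\rho,m)$ with $\rho\ge0$ and $\rho,\,m/\rho\in L^\infty$ (so $m=0$ at vacuum), such that $\eta(u)_t+q(u)_x\le0$ in distributions for every convex entropy $\eta$ with flux $q$. The characteristic speeds, which are also Riemann invariants, are
\[
\lambda_1=\frac m\rho-\frac\rho2,\qquad \lambda_2=\frac m\rho+\frac\rho2 .
\]
Golding \cite{golding} proved three regularity theorems for these solutions, with no assumption of smallness or bounded variation. We reprove all three as he stated them. Apart from standard real analysis, the paper is self-contained.

\subsection{Trace Properties}

Strong traces for scalar conservation laws are due to Vasseur \cite{vasseur_trace}, with extensions in \cite{kwon_vasseur,panov}. His blow-up method originates in \cite{vasseur_time}, where it gives continuity in time for \eqref{eqn:Euler}. The following notion of trace is the one used in \cite{golding}.

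\begin{definition}[Strong Traces]\label{defn:traces}
A bounded function $u$ on $\R^+\times\R$ has \emph{strong traces} if to each Lipschitz curve $h:[0,T]\to\R$ there correspond $u^+,u^-\in L^\infty(0,T)$ with
\[
\lim_{r\to0^+}\ \esssup_{0<y<r}\int_0^T |u(t,h(t)+y)-u^+(t)|+|u(t,h(t)-y)-u^-(t)|\,dt=0 .
\]
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{golding}}]\label{thm:trace}
Every bounded entropy solution of \eqref{eqn:Euler} has strong traces.
\end{theorem}

The original proof constructs weak traces and then blows up at almost every point of the curve, along scales at which the entropy dissipation disappears. It obtains strong compactness from a velocity averaging lemma and identifies the limit by a rigidity argument.

Two later works bear on the theorem. Talamini \cite{talamini_traces} obtains pointwise traces for strictly hyperbolic, genuinely nonlinear $2\times2$ systems, using a blow-up and a half-space Liouville theorem based on a Lagrangian representation. When $\sup\lambda_1<\inf\lambda_2$, he upgrades them to traces as in Definition \ref{defn:traces} by reducing a Young measure. Ancona, Marconi, and Talamini \cite{amt} show that, away from vacuum, the Riemann invariants of \eqref{eqn:Euler} are quasi-entropy solutions of the Burgers equation. This connects the problem to the scalar trace theorems, which also rest on blow-up. Neither approach covers vacuum.

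Our proof keeps the weak traces and replaces the blow-up, compactness, and rigidity steps by one application of the divergence theorem on a rectangle. It is contained in Sections \ref{sec:prelim} and \ref{sec:trace}.

\subsection{Improved Traces}

The uniqueness theory of \cite{ckv} calls for traces in which the supremum over $y$ is taken inside the time integral. Away from vacuum, Golding obtained a one-sided version of this property. We write $g^\pm=g(u^\pm)$.

\begin{theorem}[{\cite[Theorem 1.2]{golding}}]\label{thm:improved}
Let $u$ be a bounded entropy solution of \eqref{eqn:Euler} with $\essinf\rho>0$, and let $h:[0,T]\to\R$ be Lipschitz. For $g=\lambda_2$ and $g=-\lambda_1$,
\begin{equation}\label{eqn:improved1}
\lim_{r\to0^+}\int_0^T\esssup_{|y|<r}\big[g(t,h(t)+y)-\max(g^+(t),g^-(t))\big]_+\,dt=0 .
\end{equation}
For $g=\rho,\ \lambda_2,\ -\lambda_1$, each $0<\eps<1$, and either choice of sign,
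\begin{equation}\label{eqn:improved2}
\lim_{r\to0^+}\int_0^T\esssup_{\eps r<y<r}\big[g(t,h(t)\pm y)-g^\pm(t)\big]_+\,dt=0 .
\end{equation}
\end{theorem}

\subsection{Semicontinuity of Solutions}

Let $D_r(z)$ be the open disc of radius $r$ about $z=(t,x)$. The semicontinuous envelopes of a bounded function $g$ are
\[
\overline g(z)=\lim_{r\to0^+}\esssup_{D_r(z)}g,\qquad \underline g(z)=\lim_{r\to0^+}\essinf_{D_r(z)}g .
\]

\begin{theorem}[{\cite[Theorem 1.3]{golding}}]\label{thm:cont}
Let $u$ be a bounded entropy solution of \eqref{eqn:Euler}. At almost every point of $\{\underline\rho>0\}$,
\[
\rho=\overline\rho,\qquad \lambda_1=\underline\lambda_1,\qquad \lambda_2=\overline\lambda_2,
\]
and moreover $m=\overline m$ if $\underline\lambda_1\ge0$, while $m=\underline m$ if $\overline\lambda_2\le0$.
\end{theorem}

\subsection{Proof Overview}

Section \ref{sec:prelim} recalls the entropies of Lions, Perthame, and Tadmor \cite{lpt}, which are velocity averages of the function $f=\chi_{[\lambda_1,\lambda_2]}(v)$.

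In Section \ref{sec:trace}, we prove Theorem \ref{thm:trace}. The point is to show that the weak trace $f^+$ of $f$ takes only the values $0$ and $1$. Think of $f$ as a density of particles and of $1-f$ as a density of holes, both moving with velocity $v$. If $0<f^+<1$, then particles and slightly slower holes pass through the curve at nearby times, and their paths cross close to it. But $f$ is the indicator of an interval, so a particle can meet a slightly slower hole only at velocities near $\lambda_1$. Lemma \ref{lem:crossing} makes this comparison precise.

In Section \ref{sec:partial}, we prove the following estimate without iteration.

\begin{proposition}\label{prop:Linfty}
Let $L\ge1$ and $M>0$. Let $u$ be an entropy solution of \eqref{eqn:Euler} with $|\lambda_1|,|\lambda_2|\le L$ and $\rho\ge M$ almost everywhere in $D_{2r}(z)\subset\R^+\times\R$. Then, for $g=\lambda_2$ or $g=-\lambda_1$, and all $k\in[-L,L]$,
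\[
\esssup_{D_r(z)}\,(g-k)_+^3\le\frac{C(L,M)}{r^2}\int_{D_{2r}(z)}(g-k)_+^2\,dx\,dt .
\]
\end{proposition}

Since $(g-k)_+^2\le2L(g-k)_+$, this gives the $L^1$--$L^\infty$ bound of \cite[Proposition 1.1]{golding} with exponent $1/3$ in place of $1/21$. That bound was obtained by adapting Silvestre's De Giorgi argument \cite{silvestre}. In Sections \ref{sec:cont} and \ref{sec:improved}, we deduce Theorems \ref{thm:cont} and \ref{thm:improved}. These two deductions are shortened versions of Golding's.

Several of the ideas have earlier sources. Pairing one conservation law with a primitive of another is the device behind the div-curl lemma \cite{tartar}, Bony's functional \cite{bony}, and the interaction identity of Varadhan, which Golse and Perthame \cite{golse_perthame} used to prove interior regularity. Crossings between characteristics of a hypograph and of an epigraph are central to Marconi's work \cite{marconi}. The mechanism of Section \ref{sec:partial} is that a fast characteristic overtakes slower mass at a definite rate. For solutions without dissipation, it appears in Lagrangian form in a Liouville argument of Ancona, Marconi, and Talamini; see the account in \cite[Section 3.1]{talamini_time}. Our contribution is the choice of the two test functions \eqref{eqn:W} and \eqref{eqn:Psi}, which apply directly to the given solution, with its dissipation.

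\section{Preliminaries}\label{sec:prelim}

\subsection{Kinetic Entropies}

Set $\lambda_1=\lambda_2=0$ at vacuum, and fix $L\ge1$ with $|\lambda_1|,|\lambda_2|\le L$. For continuous $\phi:\R\to\R$, define
\[
f(t,x,v)=\chi_{[\lambda_1(t,x),\lambda_2(t,x)]}(v),\qquad
\eta_\phi=\int\phi(v)f\,dv,\qquad q_\phi=\int v\phi(v)f\,dv .
\]
The choices $\phi=1$ and $\phi=v$ give the conserved quantities and the fluxes in \eqref{eqn:Euler}. In particular, $u=\int(1,v)f\,dv$. We use the equation only through the following fact, whose proof we recall.

\begin{lemma}[\cite{lpt}]\label{lem:entropy}
If $u$ is a bounded entropy solution and $\phi$ is convex, then
\begin{equation}\label{eqn:entropy}
\partial_t\eta_\phi+\partial_xq_\phi\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_{\lambda_i}q_\phi=\lambda_i\,\partial_{\lambda_i}\eta_\phi$ for $i=1,2$. For $\phi=1,v$, this says that $\partial_{\lambda_i}u$ is an eigenvector of the Jacobian of the flux, with eigenvalue $\lambda_i$. For general $\phi$, it therefore says that $(\eta_\phi,q_\phi)$ is an entropy pair.

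To check convexity, let $\ell$ be an affine function equal to $\phi$ at $\lambda_1$ and $\lambda_2$. Then $\phi\le\ell$ on $[\lambda_1,\lambda_2]$, and, if $\rho>0$, $\phi\ge\ell$ elsewhere. If $0\le g\le1$ has compact support and $\int(1,v)g\,dv=u$, it follows that
\[
\int\phi\,(g-f)\,dv=\int(\phi-\ell)(g-f)\,dv\ge0 .
\]
Thus $\eta_\phi(u)$ is the minimum of $\int\phi g\,dv$ over all such $g$, which is a convex function of $u$.
\end{proof}

The reflection $f(t,x,v)\mapsto f(t,-x,-v)$ preserves the family of inequalities \eqref{eqn:entropy}. It exchanges left with right and $\lambda_2$ with $-\lambda_1$. So it suffices to treat right traces in Section \ref{sec:trace}, and $g=\lambda_2$ in Section \ref{sec:partial}.

\subsection{Notation}

\begin{itemize}
\item We fix a Borel representative of $u$. When a Lipschitz curve $h$ is given, we enlarge $L$ so that $|\dot h|\le L$.
\item A \emph{field} is a pair $(A,P)$ consisting of a density and a flux. Its divergence is $\partial_tA+\partial_xP$, or $\partial_tA+\partial_yP$ when the space variable is $y$.
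\item Limits of slices as $y\to0^+$ are taken outside a null set of values of $y$.
\end{itemize}

\section{Existence of Strong Traces}\label{sec:trace}

Fix a Lipschitz curve $h:[0,T]\to\R$ and put $F(t,y,v)=f(t,h(t)+y,v)$. We prove the kinetic form of Theorem \ref{thm:trace}.

\begin{proposition}\label{prop:trace}
There is a function $f^+:(0,T)\times\R\to\{0,1\}$, vanishing for $|v|>L$, such that $F(\cdot,y,\cdot)\to f^+$ in $L^1((0,T)\times\R)$ as $y\to0^+$.
\end{proposition}

The theorem follows with $u^+=\int(1,v)f^+\,dv$, because $|u(t,h(t)+y)-u^+(t)|\le(1+L)\int|F-f^+|\,dv$.

\step{Step 1: Weak traces}

This step is standard; compare \cite{chen_frid,vasseur_trace,golding}. Test \eqref{eqn:entropy} with the Lipschitz function $\varphi(t,x-h(t))$, where $\varphi\ge0$ is a test function. This shows that, for convex $\phi$, the distribution
\begin{equation}\label{eqn:straight}
\partial_t\int\phi(v)F\,dv+\partial_y\int(v-\dot h(t))\phi(v)F\,dv
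\end{equation}
is nonpositive on $(0,T)\times\R$. Every $\phi\in C_c^\infty(\R)$ is a difference of convex functions, so for such $\phi$ the distribution \eqref{eqn:straight} is a locally finite measure on $(0,T)\times\R$.

\begin{lemma}\label{lem:weak}
As $y\to0^+$, the slices $F(\cdot,y,\cdot)$ converge weak-$*$ in $L^\infty((0,T)\times\R)$ to a function $f^+$ with $0\le f^+\le1$, vanishing for $|v|>L$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(0,T)$ and $\phi\in C_c^\infty(\R)$. Since \eqref{eqn:straight} is a measure, the function
\[
y\mapsto\iint(v-\dot h(t))\,\varphi(t)\phi(v)F(t,y,v)\,dv\,dt
\]
has locally bounded variation, and so has a limit as $y\to0^+$. One exceptional null set serves for countable $L^1$-dense families of $\varphi$ and $\phi$. Hence any two weak-$*$ cluster points $f_1,f_2$ of the slices satisfy $(v-\dot h(t))(f_1-f_2)=0$. As $v\ne\dot h(t)$ for almost every $(t,v)$, the cluster point is unique.
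\end{proof}

\step{Step 2: A crossing inequality}

The next lemma concerns two densities, of which the first is faster than the second by an amount between $\delta$ and $3\delta$. It bounds the product of their boundary fluxes by their overlap near the boundary. What matters is that the constant does not depend on $\delta$.

\begin{lemma}\label{lem:crossing}
Let $\sigma\in L^\infty(0,T)$, $k\in\R$, and $\delta,\Lambda>0$. Let $A,B,\alpha,\beta$ be measurable on $(0,T)\times(0,1)$, with
\[
0\le A,B\le1,\qquad k+2\delta\le\alpha\le k+3\delta,\qquad k\le\beta\le k+\delta,\qquad |\alpha-\sigma(t)|,\ |\beta-\sigma(t)|\le\Lambda .
\]
Set $P=(\alpha-\sigma)A$ and $Q=(\beta-\sigma)B$. Suppose that
\[
\mu_A=\partial_tA+\partial_yP,\qquad\mu_B=\partial_tB+\partial_yQ
\]
are measures of finite mass on $K\times(0,1)$ for every compact $K\subset(0,T)$, and that $P(\cdot,y)\weakstar P^+$ and $Q(\cdot,y)\weakstar Q^+$ in $L^\infty(0,T)$ as $y\to0^+$. Then, for every compact interval $J\subset(0,T)$,
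\begin{equation}\label{eqn:crossing}
\int_JP^+Q^+\,dt\le3\Lambda^2\liminf_{r\to0^+}\frac1r\int_0^r\!\!\int_JAB\,dt\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $c=\delta/\Lambda^2$, fix a compact neighborhood $K\subset(0,T)$ of $J$, and let $r>0$ be small. On the rectangle $R=J\times(0,r)$, write $t^*=t+c(r-y)$ and $g^*(t,y)=g(t^*,y)$ for any function $g$. Our test function is
\begin{equation}\label{eqn:W}
W(t,y)=\int_t^{t^*}P(s,y)\,ds .
\end{equation}
It vanishes at $y=r$ and satisfies $|W|\le\Lambda cr$.

First, suppose that $A,B,P,Q$ are smooth up to $y=0$. We use only the bounds $|B|\le1$ and $|P|,|Q|\le\Lambda$ for now. We have
\[
\partial_tW=P^*-P,\qquad \partial_yW=-cP^*-A^*+A+\int_t^{t^*}\mu_A(s,y)\,ds,
\]
and therefore
\[
\partial_t(BW)+\partial_y(QW)=-(PB-AQ)-(cP^*Q+A^*Q-P^*B)+W\mu_B+Q\int_t^{t^*}\mu_A\,ds .
\]
Integrate over $R$. The two sides $\partial J\times(0,r)$ contribute at most $2\Lambda cr^2$. By Fubini's theorem, the last two terms contribute at most $\Lambda cr\,\nu(r)$, where
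\[
\nu(r)=(|\mu_A|+|\mu_B|)\big(K\times(0,2r)\big).
\]
Writing $P^+,Q^+$ for the values at $y=0$, we obtain
\begin{equation}\label{eqn:main}
\int_JQ^+(t)\int_t^{t+cr}P^+(s)\,ds\,dt
\le\iint_R\Big[(PB-AQ)+(cP^*Q+A^*Q-P^*B)\Big]dt\,dy+\Lambda cr\big(2r+\nu(r)\big).
\end{equation}

Second, \eqref{eqn:main} holds without smoothness. Replace each $g\in\{A,B,P,Q\}$ by
\[
g_\eps(t,y)=\iint g(t+\eps s,y+\eps z)\,\omega(s,z)\,ds\,dz,
\]
where $\omega\in C_c^\infty((0,1)^2)$ is a probability density. These functions are smooth up to $y=0$ and obey the same bounds. For small $\eps$, the total mass of their divergences on $(J+[0,cr])\times(0,r)$ is at most $\nu(r)$. As $\eps\to0$, both $g_\eps\to g$ and $g_\eps^*\to g^*$ in $L^1(R)$, since $(t,y)\mapsto(t^*,y)$ preserves area. So the integral over $R$ converges. At the boundary, $P_\eps(\cdot,0)\weakstar P^+$ and $Q_\eps(\cdot,0)\weakstar Q^+$ on $K$. Hence $\int_t^{t+cr}P_\eps(s,0)\,ds$ converges pointwise and boundedly, and the left side converges too.

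Third, we use the assumptions on the speeds. They give $PB-AQ=(\alpha-\beta)AB\le3\delta AB$. Also $\alpha^*-\beta\ge\delta=c\Lambda^2$, so
\[
cP^*Q+A^*Q-P^*B=A^*B\Big[c(\alpha^*-\sigma^*)(\beta-\sigma)-(\alpha^*-\beta)+\sigma^*-\sigma\Big]\le|\sigma^*-\sigma| .
\]
Dividing \eqref{eqn:main} by $cr$, we find
\[
\int_JQ^+(t)\,\frac1{cr}\int_t^{t+cr}P^+(s)\,ds\,dt
\le\frac{3\Lambda^2}{r}\iint_RAB\,dt\,dy+\frac1c\sup_{0<s<cr}\|\sigma(\cdot+s)-\sigma\|_{L^1(J)}+\Lambda\big(2r+\nu(r)\big).
\]
Let $r\to0^+$. By continuity of translations in $L^1$, the left side tends to $\int_JP^+Q^+\,dt$ and the supremum tends to zero. Finally, $\nu(r)\to0$ because the sets $K\times(0,2r)$ decrease to the empty set.
\end{proof}

\step{Step 3: Proof of Proposition \ref{prop:trace}}

Fix a probability density $\phi\in C_c^\infty(0,1)$. For $0<\delta<1/3$, let $\phi_k(v)=\delta^{-1}\phi((v-k)/\delta)$. For $|k|<L$, define
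\[
(A_k,P_k)=\int(1,v-\dot h)\,\phi_{k+2\delta}(v)\,F\,dv,\qquad
(B_k,Q_k)=\int(1,v-\dot h)\,\phi_k(v)\,(1-F)\,dv .
\]
These fields satisfy the hypotheses of Lemma \ref{lem:crossing} with $\sigma=\dot h$ and $\Lambda=2L+1$. Indeed, $\alpha$ and $\beta$ are the means of $v$ under the weights $\phi_{k+2\delta}F$ and $\phi_k(1-F)$; where a weight has zero mass, take any admissible value. The divergences are measures by Step 1, since $(1,v-\dot h(t))$ is divergence free in $(t,y)$. By Lemma \ref{lem:weak}, the limits $P_k^+,Q_k^+$ exist and are obtained by replacing $F$ with $f^+$.

If $A_kB_k\ne0$ at some point, then $[\lambda_1,\lambda_2]$ contains a velocity in $(k+2\delta,k+3\delta)$ and omits one in $(k,k+\delta)$. This forces $k<\lambda_1<k+3\delta$. Consequently, at every $(t,y)$,
\[
\int_{-L}^LA_kB_k\,dk\le3\delta .
\]
Integrating \eqref{eqn:crossing} in $k$ and using Fatou's lemma gives
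\[
\int_{-L}^L\int_JP_k^+Q_k^+\,dt\,dk\le9\Lambda^2T\delta .
\]
As $\delta\to0$, the functions $P_k^+(t)$ and $Q_k^+(t)$ remain bounded and converge in $L^1(dt\,dk)$ to $(k-\dot h(t))f^+(t,k)$ and $(k-\dot h(t))(1-f^+(t,k))$. Hence
\[
\int_{-L}^L\int_J(k-\dot h(t))^2\,f^+(t,k)\big(1-f^+(t,k)\big)\,dt\,dk\le0 .
\]
Since $J$ is arbitrary, $f^+\in\{0,1\}$ almost everywhere. As in \cite{vasseur_trace}, weak convergence now implies strong convergence: on $(0,T)\times(-L,L)$,
\[
\iint|F-f^+|\,dv\,dt=\iint f^++(1-2f^+)F\,dv\,dt\longrightarrow2\iint f^+(1-f^+)\,dv\,dt=0
\]
as $y\to0^+$. This proves Proposition \ref{prop:trace}, and with it Theorem \ref{thm:trace}. \qed

\begin{remark}
The sign in \eqref{eqn:entropy} served only to make \eqref{eqn:straight} a measure. Theorem \ref{thm:trace} therefore holds whenever $\partial_t\eta_\phi+\partial_xq_\phi$ is a locally finite measure for each $\phi\in C_c^\infty(\R)$.
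\end{remark}

\section{Partial Regularity}\label{sec:partial}

We now prove Proposition \ref{prop:Linfty}. This section is independent of the previous one. For $j\in\R$, write $(\eta_j,q_j)$ for the entropy pair generated by the convex function $(v-j)_+$. Then
\[
0\le\eta_j\le\tfrac12(\lambda_2-j)_+^2,\qquad|q_j|\le L\eta_j .
\]
The first lemma says that the transport speed $q_j/\eta_j$ increases with $j$ at a definite rate.

\begin{lemma}\label{lem:gap}
Suppose $|\lambda_1|,|\lambda_2|\le L$ and $\rho\ge M>0$, and let $\kappa=M/(2L)$. For $k\ge-L$ and $\delta>0$,
\[
q_{k+\delta}\,\eta_k-q_k\,\eta_{k+\delta}\ge\frac{(\kappa\delta)^3}{24}\,\eta_{k+\delta}.
\]
\end{lemma}

\begin{proof}
Both sides vanish unless $\lambda_2>k+\delta$, which we assume. For $k\le j\le k+\delta$, the interval $I=[\max(\lambda_1,j),\lambda_2]$ has length $n=\min(\rho,\lambda_2-j)\ge\kappa(\lambda_2-j)$, and
\[
\tfrac12n(\lambda_2-j)\le\eta_j\le n(\lambda_2-j).
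\]
In particular, $\eta_k\ge\kappa\delta^2/2$. Since $\partial_j\eta_j=-n$ and $\partial_jq_j=-\int_Iv\,dv$,
\[
\partial_j\Big(\frac{q_j}{\eta_j}\Big)=\frac{n\int_Iv^2\,dv-\big(\int_Iv\,dv\big)^2}{\eta_j^2}=\frac{n^4}{12\,\eta_j^2}\ge\frac{\kappa^2}{12}.
\]
Integrate from $k$ to $k+\delta$ and multiply by $\eta_k\eta_{k+\delta}$.
\end{proof}

The second lemma says that a density which overtakes another at rate $c$ must vanish once the mass ahead of it has run out.

\begin{lemma}\label{lem:extinction}
Let $\Delta=\{t_0<t<t_1,\ |x-x_1|<L(t_1-t)\}$ and $c>0$. Let $(A,P)$ and $(B,Q)$ be bounded fields with nonpositive divergence in a neighborhood of $\overline\Delta$, satisfying
\[
|P|\le LA,\qquad|Q|\le LB,\qquad PB-AQ\ge cA .
\]
Suppose that almost every point of the base of $\Delta$ is a Lebesgue point of $B$, and let $E$ be the integral of $B(t_0,\cdot)$ over the base. Then $A=0$ almost everywhere in $\Delta\cap\{c(t-t_0)>E\}$.
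\end{lemma}

\begin{proof}
First, consider smooth fields satisfying all the hypotheses except possibly $PB-AQ\ge cA$. Let $\ell(t)=x_1+L(t_1-t)$ and define, on $\Delta$,
\begin{equation}\label{eqn:Psi}
\Phi(t,x)=\int_x^{\ell(t)}B(t,x')\,dx',\qquad\Psi=\big(\Phi+c(t-t_0)-E\big)_+ .
\end{equation}
Then $\partial_x\Phi=-B$ and $\partial_t\Phi\le Q-(Q+LB)(t,\ell(t))\le Q$. Hence
\[
\partial_t(A\Psi)+\partial_x(P\Psi)\le(cA+AQ-PB)_+ .
\]
Integrate over $\Delta\cap\{t<s\}$, where $t_0<s<t_1$. On the base, $\Psi=0$. On the slanted sides, the outward flux is nonnegative because $|P|\le LA$. Since $\Phi\ge0$, we get
\[
\big(c(s-t_0)-E\big)_+\int_{|x-x_1|<L(t_1-s)}A(s,x)\,dx\le\iint_\Delta(cA+AQ-PB)_+\,dx\,dt .
\]
Now apply this to mollifications of the given fields, which inherit the hypotheses just used. In the limit, the right side tends to zero, the base integrals tend to $E$, and the integral on the left converges for almost every $s$. The claim follows.
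\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Linfty}]
By translation, scaling, and reflection, we may take $z=0$, $r=1$, and $g=\lambda_2$. Put $\tau=1/(8L)$ and $S=\int_{D_2(0)}(\lambda_2-k)_+^2\,dx\,dt$. Let $\delta>0$ satisfy
\[
\delta^3\ge12\,\kappa^{-3}\tau^{-2}S .
\]
It suffices to show that $\lambda_2\le k+\delta$ almost everywhere in $D_1(0)$.

Take $(A,P)=(\eta_{k+\delta},q_{k+\delta})$, $(B,Q)=(\eta_k,q_k)$, and $c=(\kappa\delta)^3/24$. By Lemmas \ref{lem:entropy} and \ref{lem:gap}, these fields satisfy the inequalities required in Lemma \ref{lem:extinction} on $D_2(0)$. Moreover, $\int_{D_2(0)}B\le S/2\le c\tau^2$.

Given $(\bar t,\bar x)\in D_1(0)$, consider the triangles $\Delta$ with apex $(\bar t+\tau,\bar x)$ and base time $t_0\in(\bar t-2\tau,\bar t-\tau)$. They all lie in $D_{3/2}(0)$. By Fubini's theorem, we may choose $t_0$ so that the Lebesgue point condition holds and
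\[
E\le\frac1\tau\int_{D_2(0)}B\,dx\,dt\le c\tau<c(\bar t-t_0).
\]
Lemma \ref{lem:extinction} shows that $\eta_{k+\delta}=0$ almost everywhere near $(\bar t,\bar x)$. As $\rho>0$, this means $\lambda_2\le k+\delta$ there.
\end{proof}

\section{Semicontinuity}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $z$ be a Lebesgue point of $\lambda_1$ and $\lambda_2$, hence also of every $\eta_\phi$, and assume $\underline\rho(z)>0$. Recall that $\underline g\le g\le\overline g$ at Lebesgue points of $g$. For $g=\lambda_2$ and $g=-\lambda_1$, apply Proposition \ref{prop:Linfty} with $k=g(z)$ and $M=\underline\rho(z)/2$, and let $r\to0^+$. This gives $\overline\lambda_2(z)=\lambda_2(z)$ and $\underline\lambda_1(z)=\lambda_1(z)$.

Thus, for each $\delta>0$, we have $[\lambda_1,\lambda_2]\subset[\lambda_1(z)-\delta,\lambda_2(z)+\delta]$ almost everywhere near $z$. If $\phi$ is continuous, and nonnegative on $[\lambda_1(z),\lambda_2(z)]$, it follows that
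\[
\overline{\eta_\phi}(z)\le\lim_{\delta\to0^+}\int_{\lambda_1(z)-\delta}^{\lambda_2(z)+\delta}|\phi|\,dv=\eta_\phi(z).
\]
Take $\phi=1$ for the density. For the momentum, take $\phi=v$ if $\underline\lambda_1(z)\ge0$, and $\phi=-v$ if $\overline\lambda_2(z)\le0$.
\end{proof}

\section{Improved Traces}\label{sec:improved}

\begin{proof}[Proof of Theorem \ref{thm:improved}]
Let $g=\lambda_2$ or $g=-\lambda_1$, and let $M=\essinf\rho$. The function $g$ is Lipschitz in $u$ on the compact set $\{\rho\ge M,\ |\lambda_i|\le L\}$. So Theorem \ref{thm:trace} shows that $g$ has the strong traces $g^\pm$, with $|g^\pm|\le L$. For $r<t<T-r$, set
\[
e_r^\pm(t)=\frac1{r^2}\int_{-r}^r\int_0^{2r}\big|g(t+s,h(t+s)\pm y)-g^\pm(t)\big|\,dy\,ds .
\]
By the trace property and continuity of translations in $L^1$,
\begin{equation}\label{eqn:e}
\lim_{r\to0^+}\int_r^{T-r}e_r^\pm(t)\,dt=0 .
\end{equation}

Fix $0<\eps<1$ and put $\theta=\eps/(2+2L)$. Let $z=(t,h(t)+y)$. Every point $(t',h(t')+y')$ of $D_{2\theta r}(z)$ satisfies $|t'-t|<r$ and $|y'-y|<\eps r$. We apply Proposition \ref{prop:Linfty} on this disc in two ways, with constants $C=C(L,M,\eps)$.

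If $\eps r<\pm y<r$, then $0<\pm y'<2r$, and the choice $k=g^\pm(t)$ gives
\[
\big[\overline g(z)-g^\pm(t)\big]_+^3\le C\,e_r^\pm(t).
\]
If $|y|<r$, then $|y'|<2r$, and the choice $k=\max(g^+(t),g^-(t))$ gives
\[
\big[\overline g(z)-\max(g^+(t),g^-(t))\big]_+^3\le C\big(e_r^+(t)+e_r^-(t)\big).
\]
For almost every $t$, we have $g(t,\cdot)\le\overline g(t,\cdot)$ almost everywhere. Take cube roots and the essential supremum in $y$, and integrate over $(r,T-r)$. The remaining times contribute at most $4Lr$. H\"older's inequality and \eqref{eqn:e} then yield \eqref{eqn:improved2} and \eqref{eqn:improved1} for $g$. Finally, \eqref{eqn:improved2} for the density follows from
\[
[\rho-\rho^\pm]_+\le[\lambda_2-\lambda_2^\pm]_++[\lambda_1^\pm-\lambda_1]_+ .\qedhere
\]
\end{proof}

\end{document}
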